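\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thmmain}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rmk}{Remark}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\csn}{csn}
\DeclareMathOperator{\val}{val}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\FF}{\mathcal F}

\title{The Surveillance Game: the Cost of Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Surveillance Game is played by two players on a finite connected graph with a marked starting vertex. In each round \emph{Observer} marks $k$ vertices, and then \emph{Surfer} moves along an edge, winning on reaching an unmarked vertex. Let $\sn$ be the least $k$ for which Observer wins, and let $\csn$ be the least such $k$ when the marked set must remain connected. Fomin, Giroire, Jean-Marie, Mazauric and Nisse asked whether $\csn/\sn$ is bounded.

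We show that it is, by an explicit Observer strategy giving $\csn\le 10^5\sn$ on every graph. The same strategy determines both parameters, up to a constant factor, in terms of a static expansion ratio. We also show that the difference $\csn-\sn$ is unbounded, and can be as large as $(1-o(1))\ln\sn$.
\end{abstract}

{\small\textbf{\textit{Keywords---}} Surveillance game, Containment Game, Conway's angel problem, pursuit-evasion games, prefetching}

\section{Introduction}\label{sec: intro}

The \emph{Surveillance Game}, introduced by Fomin, Giroire, Jean-Marie, Mazauric and Nisse~\cite{FGJMN} as a model for the prefetching of web pages, is played between \emph{Observer} and \emph{Surfer} on a connected graph $G=(V,E)$ with $n\ge2$ vertices and an \emph{origin} $o$. Surfer starts at $x_0=o$, and the initial set of \emph{marked} vertices is $M_0=\{o\}$. In round $t\ge1$, Observer adds at most $k$ vertices to $M_{t-1}$ to form $M_t$. Surfer then moves to a vertex $x_t$ of the closed neighbourhood $N[x_{t-1}]$. If $x_t\notin M_t$ for some $t$ then Surfer wins, and otherwise Observer wins. Observer's task is therefore to ensure that $N[x_t]\subset M_{t+1}$ for all $t$. The least $k$ for which this can be done is the \emph{surveillance number} $\sn(G,o)$.

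In the \emph{connected} Surveillance Game, each $M_t$ is also required to induce a connected subgraph, so that a page may be fetched only through a link from a page fetched before. The corresponding least $k$ is denoted by $\csn(G,o)$.

An unrestricted Observer can prepare for many distant threats at once, by marking a few vertices near each of them. A connected Observer must first build paths to them, and Surfer need never use these paths. This led the authors of~\cite{FGJMN} to the following question.
\begin{quote}
Is there a constant $C$ such that $\csn(G,o)\le C\sn(G,o)$ for every graph?
\end{quote}
The strongest earlier bounds of which we are aware are due to Giroire, Lamprou, Mazauric, Nisse, P\'erennes and Soares~\cite{GLMNPS}. They showed that $\csn\le\sqrt{n\cdot\sn}$, and found graphs with $\csn\ge\sn+2$. These bounds leave open both whether the ratio is bounded and whether the difference is.

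Our main result answers the question in the affirmative. Define the \emph{expansion ratio}
\[
\rho(G,o):=\max\left\{\frac{|N[S]|}{|S|}\ :\ o\in S\subset V,\ S\text{ connected}\right\}.
\]

\begin{thmmain}\label{thm: ratio}
For every $G$ and $o$ we have
\[
\tfrac12\rho(G,o)\le\sn(G,o)\le\csn(G,o)\le 5\cdot10^4\rho(G,o).
\]
In particular, $\csn(G,o)\le10^5\sn(G,o)$.
\end{thmmain}

Our second result shows that the constant factor cannot be replaced by an additive constant.

\begin{thmmain}\label{thm: difference}
For every sufficiently large integer $m$ there exist $G$ and $o$ such that
\[
\sn(G,o)\le m+4\qquad\text{and}\qquad\csn(G,o)\ge m+\ln m-\ln\ln m-2 .
\]
\end{thmmain}

\begin{rmk}
Lamprou, Martin, Schewe, Sigalas and Zissimopoulos~\cite{LMSSZ} approximate $\rho(G,o)$ within a constant factor in polynomial time. By Theorem~\ref{thm: ratio}, their algorithm is also a constant factor approximation for $\sn$ and for $\csn$.
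\end{rmk}

\subsection{Related work}

\textbf{The Surveillance Game.} It is shown in~\cite{FGJMN} that computing $\sn$ is NP-hard, while on trees and on interval graphs it can be done in polynomial time. On a tree, $\sn$ is the maximum of $\lceil(|N[S]|-1)/|S|\rceil$ over connected sets $S\ni o$, and connectivity costs nothing. Theorem~\ref{thm: ratio} extends both facts about trees to all graphs, up to a constant factor. The ratio $\rho$ was studied in~\cite{LMSSZ} because of its connection with lower bounds on $\sn$.

\textbf{The Containment Game.} Our starting point is the work of Feldheim and Israeli~\cite{FI}, in which a player called Container deletes vertices in order to stop a spreading set. We borrow its idea of the \emph{sieve}, which goes back to the strategy against the fool in Conway's angel problem~\cite{Conway}. Container builds much of a distant wall in advance, and later completes only the part which is under threat. Our bookkeeping resembles that paper's use of \emph{debt} in a strategy whose scale grows geometrically: a shortfall is recorded in the segment where it arises, and is inherited when segments merge. The Surveillance Game is not considered in~\cite{FI}, and we use none of the results proved there.

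\textbf{Other precursors.} The nested sets along which our sieve is laid are a version of the moats of Agrawal, Klein and Ravi~\cite{AKR} and of Goemans and Williamson~\cite{GW}. The method of charging a connecting tree to the moats that it meets is also theirs. We use the classical earliest-deadline scheduling rule (see Horn~\cite{Horn}). The graphs of Theorem~\ref{thm: difference} are modelled on the recursive diamond graphs used by Imase and Waxman~\cite{IW} for the online Steiner tree problem.

\subsection{Open problems}

We have not tried to optimise the constant in Theorem~\ref{thm: ratio}. In the examples of Theorem~\ref{thm: difference}, the loss that we establish is of lower order than $\sn$.

\begin{problem}
Does $\csn/\sn$ tend to $1$ as $\sn\to\infty$, uniformly over all graphs?
\end{problem}

\begin{problem}
Is Theorem~\ref{thm: difference} of the correct order, that is, does $\csn\le\sn+O(\log(1+\sn))$ always hold?
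\end{problem}

\subsection{Overview of the Observer strategy}

Most neighbours of Surfer can be marked at the last moment. The others are packed into \emph{parcels}. Around these we grow nested sets, called \emph{moats}, so that no edge crosses the boundary of two moats. Each moat holds a bounded share of the parcels inside it, and Observer marks this share when Surfer enters the moat. The moats are grown in stages of geometrically increasing length. The region covered by a group of moats is a \emph{zone}, and the work which has not yet been placed in a moat is its \emph{debt}, to be inherited by a larger zone.

This alone would win the unrestricted game. For the connected game we give each zone a sparse connected \emph{frame} which reaches the parcels that it handles. The frame must be marked before Surfer enters the zone, and usually Observer does so as Surfer approaches. If a short walk could approach too many frames, we pack these frames into a new parcel and return it to the sieve.

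\subsection{Overview of the proof}

The strategy works provided that no zone comes too close to the origin. We show that each frame is much smaller than the parcels which account for it. The weight of the parcels therefore decays geometrically under repacking, and a zone near the origin would yield a connected set whose expansion exceeds $\rho$.

The main difficulty is that a frame may have to cross many older zones. An older zone can pay for being crossed, and it can pay for being repacked, but it must not pay twice. We arrange this by absorbing each zone that pays for a crossing into the new frame, and by using shortcuts to bypass the zones which were repacked.

For Theorem~\ref{thm: difference} we superimpose $m$ layers of stars at widely separated scales. Each layer costs an unrestricted Observer one mark per round. A connected Observer must also reach each star ahead of Surfer, along a path which Surfer then avoids. If the finer layers leave Observer $j$ spare marks per round, these paths waste about $1/j$ marks per round. Summing over the layers gives a harmonic series.

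\subsection{Notations}

We write $d$ for the graph distance, $B(p,r)$ for the ball of radius $r$ about $p$, and $N[S]$ for the set of vertices within distance $1$ of $S$. A non-empty set of vertices is \emph{connected} if it induces a connected subgraph. An instruction to mark a vertex which is already marked is skipped.

\subsection{Outline of the paper}

Section~\ref{sec: upper} contains the proof of Theorem~\ref{thm: ratio}. Section~\ref{sec: lower} contains the proof of Theorem~\ref{thm: difference}, and can be read on its own. A table of notations follows the references.

\section{The Connected Strategy}\label{sec: upper}

We first dispose of the lower bound in Theorem~\ref{thm: ratio}.

\begin{obs}\label{obs: tour}
$\rho(G,o)\le2\sn(G,o)$.
\end{obs}
\begin{proof}
Surfer can visit every vertex of a connected set $S\ni o$ within $2|S|-2$ moves. A winning Observer must have marked $N[S]$ one round later, so that $|N[S]|\le1+(2|S|-1)\sn\le2|S|\sn$.
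\end{proof}

For the rest of the section we write $\rho:=\rho(G,o)\ge1$, and fix
\[
K:=\lfloor801\rho\rfloor+1\le802\rho,\qquad r_i:=2\cdot8^i\quad(i\ge0).
\]
We shall show that $51K$ marks per round suffice in the connected game.

\textbf{Outline of this section.} In Section~\ref{sec: construction} we construct the parcels, moats and zones. In Section~\ref{sec: analysis} we define the strategy and reduce Theorem~\ref{thm: ratio} to Propositions~\ref{prop: frames} and~\ref{prop: far}. These are established in Sections~\ref{sec: frames} and~\ref{sec: far}.

\subsection{Parcels, moats and zones}\label{sec: construction}

The construction is carried out before the game begins, in \emph{stages} $i=0,1,2,\dots$. An object created at stage $i$ has \emph{scale} $r(\cdot):=r_i$.

\textbf{Hubs.} As long as there is a vertex $u$ for which $N[u]$ contains at least $2K$ vertices which have not been allotted, we declare $u$ a \emph{hub} and allot these vertices to it. Denote their set by $P(u)$. The sets $P(u)\subset N[u]$ are disjoint, and at the end every closed neighbourhood contains fewer than $2K$ unallotted vertices.

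\textbf{Parcels.} A \emph{parcel} $R$ consists of a connected set $J(R)$, a \emph{centre} $p(R)\in J(R)$, and an integer \emph{weight} $w(R)\ge|J(R)|-1$. Every parcel will satisfy
\begin{equation}\label{eq: heavy}
w(R)\ge K\,r(R).
\end{equation}
Its \emph{ball} is $B(R):=B(p(R),r(R))$. We list $J(R)\setminus\{p(R)\}$ so that every initial segment, together with $p(R)$, is connected, and pad the list with idle entries to length $w(R)$. The entries are the \emph{jobs} of $R$. To perform a job is to mark its vertex, if it has one.

\textbf{Zones.} A \emph{zone} $Z$ is a set of vertices, labelled by the stage of its creation. It has a connected \emph{frame} $X(Z)\subset Z$, a \emph{base point} $p(Z)\in X(Z)$ and a \emph{size}
\[
s(Z):=\max\{|X(Z)|,\,r(Z)\}.
\]
Each zone is created either \emph{indebted} or \emph{settled}. At a later stage it may be \emph{claimed}, at most once, by being either \emph{absorbed} or \emph{retired}. A settled zone which has not yet been claimed is \emph{pending}.

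We also maintain a partition $\PP_i$ of $V$, starting with the partition $\PP_0$ into singletons. A \emph{route of length $m$} at stage $i$ is a sequence $D_0,\dots,D_m$ of distinct parts of $\PP_i$ in which consecutive parts are joined by an edge. For non-empty $A,A'\subset V$, let $d_i(A,A')$ be the least length of a route from a part meeting $A$ to a part meeting $A'$.

\medskip
Stage $i$ consists of four steps.

\textbf{Step 1 -- New parcels.} At stage $0$, each hub $u$ gives a parcel with centre $u$, set $\{u\}\cup P(u)$ and weight $|P(u)|\ge2K=Kr_0$.

Let $i\ge1$. Given a connected set $\gamma$ with $|\gamma|\le r_{i-1}$, consider the pending zones $D$ satisfying
\begin{equation}\label{eq: near}
s(D)\le r_{i-1}\qquad\text{and}\qquad d(p(D),\gamma)\le2s(D).
\end{equation}
We call $\gamma$ \emph{overloaded} if their total size $\sigma$ is at least $2Kr_{i-1}$. As long as an overloaded set $\gamma$ exists, we retire these zones into a new parcel $R$. Its centre is any vertex of $\gamma$, and its weight is $w(R):=4\sigma$. The set $J(R)$ is the union of $\gamma$, the frames of the retired zones, and a geodesic from $\gamma$ to each of their base points. Then $|J(R)|\le r_{i-1}+3\sigma\le w(R)$, and \eqref{eq: heavy} holds.

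\textbf{Step 2 -- New zones.} The \emph{seeds} of stage $i$ are the indebted zones of stage $i-1$, and the balls of the parcels of stage $i$. The \emph{anchor} of a seed is its frame in the first case, and the singleton of its centre in the second. Two seeds are \emph{close} if their $d_i$-distance is at most $2r_i$. For each connected component of this relation, let $Q$ be the union of its seeds and put
\[
Q_j:=\{v\in V\ :\ d_i(\{v\},Q)\le j\}.
\]
The set $Z:=Q_{r_i}$ is a new zone, and $Q_0,\dots,Q_{r_i-1}$ are its \emph{moats}. The indebted seeds of $Z$ are declared absorbed by $Z$. The new zones are disjoint unions of parts of $\PP_i$. We obtain $\PP_{i+1}$ by merging the parts inside each of them. Every part is thus either a zone or a singleton of $\PP_0$.

\textbf{Step 3 -- The sieve.} A new zone $Z$ receives all the jobs of its new parcels, and the debts of its indebted seeds. For $j=0,\dots,r_i-1$ in turn, we place $K$ of these jobs in the moat $Q_j$, or all the remaining ones if there are fewer. The jobs of each parcel are always taken from the \emph{end} of its list. The jobs left over form the \emph{debt} of $Z$. The zone is indebted if its debt is non-empty, and settled otherwise.

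\textbf{Step 4 -- The frames.} For each new zone $Z$ we choose $X(Z)$, $p(Z)$ and $\UU(Z)$ according to the following proposition, and declare the zones of $\UU(Z)$ absorbed by $Z$. The \emph{value} of a zone $D$ is
\[
\val(D):=|X(D)|+6r(D).
\]

\begin{prop}\label{prop: frames}
There exist a connected set $X(Z)\subset Z$, a vertex $p(Z)\in X(Z)$, and a family $\UU(Z)$ of pending zones of earlier stages contained in $Z$, such that the following hold.
\begin{enumerate}
\item[\textnormal{(a)}] $X(Z)$ contains the anchors of the seeds of $Z$, and the frames of the zones of $\UU(Z)$.
\item[\textnormal{(b)}] $Z\subset B(p(Z),|X(Z)|)$.
\item[\textnormal{(c)}] Summing over the seeds of $Z$, with $A$ denoting the anchor of each,
\[
|X(Z)|\le\sum_{A}\big(|A|+5r_i\big)+\sum_{D\in\UU(Z)}\val(D).
\]
\end{enumerate}
\end{prop}

This completes the stage. We record three consequences of the construction.

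\begin{obs}\label{obs: retired in ball}
A zone retired into a parcel $R$ is contained in $B(R)$.
\end{obs}
\begin{proof}
By \eqref{eq: near} and Proposition~\ref{prop: frames}(b), it lies within distance $r_{i-1}+2r_{i-1}+r_{i-1}<r_i$ of $p(R)$.
\end{proof}

\begin{obs}\label{obs: one moat}
For each edge there is at most one moat containing exactly one of its endpoints.
\end{obs}
\begin{proof}
If $Q_j$ is such a moat then the endpoints lie in $Q_j\setminus Q_{j-1}$ and $Q_{j+1}\setminus Q_j$, where $Q_{-1}:=\emptyset$. Both belong to the corresponding zone, so no other moat of this stage separates them. At later stages they lie in a single part, and moats are unions of parts.
\end{proof}

\begin{obs}\label{obs: nested}
The moats holding jobs of a parcel $R$ are nested, and those created later are larger and hold earlier jobs. Each of them contains $B(R)$, and belongs to a zone whose frame contains $p(R)$.
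\end{obs}
\begin{proof}
Jobs pass only from a seed to its zone. Every moat of that zone contains the seed, and its frame contains the anchor of the seed.
\end{proof}

\subsection{Strategy analysis and proof of Theorem~\ref{thm: ratio}}\label{sec: analysis}

The choice of $K$ enters the argument through the following proposition.

\begin{prop}\label{prop: far}
Every zone $Z$ satisfies $d(o,p(Z))>2s(Z)$.
\end{prop}

In particular, $o$ lies in no zone and in no moat. Since $s(Z)\ge r(Z)$, no zone is created once $r_i\ge n$. An indebted zone always gives rise to a zone at the next stage, so every job is eventually placed in a moat.

\textbf{Errands.} Call a zone \emph{final} if it is never claimed. Let $Z$ be final, and let $a$ be the first time at which $d(x_a,p(Z))\le2s(Z)$, if there is such a time. Observer then receives the \emph{errand} of $Z$: to mark a geodesic from $x_a$ to $p(Z)$, and then the rest of $X(Z)$, in an order which preserves connectivity. This takes at most $3s(Z)$ steps. The \emph{window} of the errand consists of the rounds $a+1,\dots,a+s(Z)$, and the last of these is its \emph{deadline}.

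By Proposition~\ref{prop: far} we have $d(x_a,p(Z))=2s(Z)$. Hence Proposition~\ref{prop: frames}(b) gives
\begin{equation}\label{eq: deadline}
x_t\in Z\ \Longrightarrow\ t\ge a+s(Z).
\end{equation}

\textbf{The strategy.} In round $t+1$, Observer does the following.
\begin{enumerate}
\item Marks the unallotted vertices of $N[x_t]$.
\item Performs the jobs of every moat which Surfer entered for the first time at time $t$.
\item Performs $48K$ steps of errands, or all outstanding steps if there are fewer, always working on an errand with the earliest deadline.
\end{enumerate}
By Observation~\ref{obs: one moat}, this uses at most $2K+K+48K=51K$ marks.

\begin{clm}\label{clm: errands}
Every errand is completed by its deadline.
\end{clm}
\begin{proof}
Let $I$ be an interval of rounds, and let $j$ be minimal with $r_j\ge|I|$, so that $r_j\le8|I|$. The set $\gamma:=\{x_{t-1}:t\in I\}$ is connected and has at most $r_j$ vertices. A final zone $Z$ whose window lies in $I$ satisfies $r(Z)\le s(Z)\le r_j$ and $d(p(Z),\gamma)\le2s(Z)$. It was therefore pending at the end of Step~1 of stage $j+1$, when $\gamma$ was not overloaded. Thus the errands whose windows lie in $I$ have fewer than $3\cdot2Kr_j\le48K|I|$ steps in total.

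Suppose that an errand misses its deadline $b$. Let $a<b$ be the last round before $b$ in which fewer than $48K$ steps with deadline at most $b$ were performed, with $a:=0$ if there is none. After round $a$, no such step was outstanding. Hence the $48K(b-a)$ steps performed in $I=\{a+1,\dots,b\}$ all belong to errands whose windows lie in $I$, a contradiction.
\end{proof}

\begin{clm}\label{clm: frames in time}
If $x_t$ lies in a zone $Z$, then $X(Z)$ is contained in the component of $o$ in $M_{t+1}$.
\end{clm}
\begin{proof}
We use downward induction on the stage of $Z$. If $Z$ is final, the claim follows from \eqref{eq: deadline} and Claim~\ref{clm: errands}, since the errand starts on Surfer's trail, which is marked. If $Z$ is absorbed by $Z'$, then $x_t\in Z'$ and $X(Z)\subset X(Z')$, and the induction hypothesis applies.

Finally, suppose that $Z$ is retired into $R$. By Observation~\ref{obs: retired in ball}, $x_t\in B(R)$. This ball is a seed of a zone of a later stage, so by induction $p(R)$ is in the component of $o$. By Observation~\ref{obs: nested}, all the jobs of $R$ have been performed. Hence this component contains the connected set $J(R)\supset X(Z)$.
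\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: ratio}]
Assume that Surfer has not won by time $t$. We show that $M_{t+1}$ is connected and contains $N[x_t]$.

The vertices marked under items 1 and 3 are connected to Surfer's trail. By Observation~\ref{obs: nested}, the jobs of a parcel $R$ which have been performed form an initial segment of its list. If this segment is non-empty, then Surfer has visited a zone whose frame contains $p(R)$. By Claim~\ref{clm: frames in time}, the segment is then connected to $o$ through $p(R)$. Thus $M_{t+1}$ is connected.

Let $v\in N[x_t]$. If $v$ is unallotted, it is marked under item 1. Otherwise $v\in P(u)$ for a hub $u$ with $d(u,x_t)\le2=r_0$. Then $x_t$ lies in the ball of the parcel of $u$, so all the jobs of this parcel have been performed, and $u$ itself is marked by Claim~\ref{clm: frames in time}. Hence $v\in M_{t+1}$.

We conclude that $\csn\le51K\le5\cdot10^4\rho$. Together with Observation~\ref{obs: tour}, this proves the theorem.
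\end{proof}

\subsection{Constructing the frames -- proof of Proposition~\ref{prop: frames}}\label{sec: frames}

Fix a moment during Step~4 of some stage, which we call the current stage, and assume that all earlier stages have been completed. The words ``claimed'' and ``pending'' refer to this moment. Every indebted zone of an earlier stage has already been absorbed, so each zone of an earlier stage is either claimed or pending. A zone is \emph{inside} a zone $Z$ if it is contained in $Z$ and was created no later than $Z$.

\textbf{Cores and traces.} The \emph{core} of a seed is its frame if the seed is a zone, and the entire ball otherwise. Let $Z$ be a zone of stage $i$. A part of $\PP_i$ which meets a seed of $Z$ also meets its core. Any vertex of the core can be joined to the anchor by adding at most $r_i$ vertices of $Z$.

The \emph{trace} of a claimed zone $D$ is $X(D)$ if $D$ was absorbed, and the whole of $D$ if it was retired. A zone claimed at stage $i$ lies inside a zone $Z$ of stage $i$. Its trace lies in the frame of $Z$ (or the portion built so far) or, by Observation~\ref{obs: retired in ball}, in the core of a seed of $Z$. In particular we have the following.

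\begin{obs}\label{obs: undisturbed}
If a zone $D$ is a part of $\PP_i$, then no zone inside $D$ was claimed at a stage strictly between the stage of $D$ and $i$.
\end{obs}

\textbf{Links.} Let $A,Y$ be non-empty subsets of a zone $Z$. We say that $(A,Y)$ is \emph{$j$-admissible} in $Z$ if each zone inside $Z$ which was claimed at stage $j$ or later has its trace contained in $A$ or contained in $Y$.

An \emph{$(A,Y)$-link} in $Z$ is a pair $(S,\UU)$ of the following form. The set $S\subset Z$ is connected and meets both $A$ and $Y$. The family $\UU$ consists of pending zones inside $Z$, of stages before the current one, whose frames are contained in $S$ but are contained neither in $A$ nor in $Y$. The \emph{price} of the link is
\[
|S|-\sum_{D\in\UU}\val(D).
\]

\begin{lem}\label{lem: links}
Let $Z$ be a zone of stage $i$, and let $A,Y\subset Z$ be non-empty.
\begin{enumerate}
\item[\textnormal{(a)}] Suppose that $(A,Y)$ is $i$-admissible in $Z$, and that $Z$ contains a route of stage $i$ and length at most $m$ from a part meeting $A$ to a part meeting $Y$. Then there is an $(A,Y)$-link in $Z$ of price at most $m+r_i$.
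\item[\textnormal{(b)}] Suppose that $i$ is earlier than the current stage, and that $(A,Y)$ is $(i+1)$-admissible in $Z$. Then there is an $(A,Y)$-link in $Z$ of price at most $3r_i$.
\end{enumerate}
\end{lem}

\begin{proof}
We deduce (a) for stage $i$ from (b) for the stages before $i$, and then (b) for stage $i$ from (a) for stage $i$.

\textbf{Proof of (a).} Let $D_0,\dots,D_b$ be a minimal subroute which starts at a part meeting $A$ and ends at a part meeting $Y$. By Observation~\ref{obs: undisturbed}, if $D_j$ is a zone, then each zone inside $D_j$ which was claimed after the stage of $D_j$ has its trace in $A\cap D_j$ or in $Y\cap D_j$. This gives the admissibility needed for each application of (b) below. Such an application has price at most $3r(D_j)\le r_i/2$. If $D_j$ is a singleton of $\PP_0$ we use its only vertex instead, at price $1\le r_i/2$.

If $b=0$, apply (b) in $D_0$ to $(A\cap D_0,Y\cap D_0)$. Assume now that $b\ge1$. By minimality, $D_0$ misses $Y$, $D_b$ misses $A$, and the intermediate parts miss both. Choose an edge $y_jz_{j+1}$ from $D_j$ to $D_{j+1}$ for every $j<b$. Apply (b) in $D_0$ to $(A\cap D_0,\{y_0\})$, and in $D_b$ to $(\{z_b\},Y\cap D_b)$. These two links have total price at most $r_i$.

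It remains to join $z_j$ to $y_j$ within each intermediate part $D=D_j$. For a singleton the price is $1$. Otherwise $D$ is a zone. As it misses $A\cup Y$ and traces are non-empty, no zone inside $D$ was claimed after the stage of $D$. In particular $D$ itself is pending, and (b) applies to every pair of non-empty subsets of $D$. Let $(S_1,\UU_1)$ be the resulting link for $(\{z_j\},X(D))$, and let $(S_2,\UU_2)$ be the one for $(\{y_j\},X(D)\cup S_1)$. The set $S_1\cup X(D)\cup S_2$ is connected and contains $z_j$ and $y_j$. By the definition of a link, the families $\UU_1$, $\UU_2$ and $\{D\}$ are disjoint. Using their union, the price is at most
\[
3r(D)+3r(D)+|X(D)|-\val(D)=0 .
\]
The families used in different parts are disjoint. Taking the union over the subroute, we obtain an $(A,Y)$-link of price at most $m+r_i$.

\textbf{Proof of (b).} If $Z$ is retired, then it is contained in $A$ or in $Y$. Hence $A\cap Y\ne\emptyset$, and a single vertex will do. We assume that $Z$ is not retired, and consider two cases.

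\textbf{Case 1.} $X(Z)$ is contained in one of the two sets, say in $Y$. Let $Y^+$ be the union of $Y$ with the cores of the seeds of $Z$. The traces of the zones inside $Z$ claimed at stage $i$ lie in $Y^+$, so $(A,Y^+)$ is $i$-admissible. By the definition of $Z$, it contains a route of length at most $r_i$ from a part meeting $A$ to a part meeting a core. Thus (a) gives an $(A,Y^+)$-link of price at most $2r_i$. If this link misses $Y$, then it meets a core, and we extend it to the corresponding anchor, which lies in $X(Z)\subset Y$. The resulting price is at most $3r_i$.

\textbf{Case 2.} $X(Z)$ is contained in neither set. By admissibility $Z$ is not absorbed, so it is pending. Apply Case~1 to $(A,Y\cup X(Z))$ to obtain $(S_1,\UU_1)$. If $S_1$ meets $Y$ we are done, so assume that it meets $X(Z)$. Apply Case~1 to $(A\cup S_1\cup X(Z),Y)$ to obtain $(S_2,\UU_2)$. If $S_2$ meets $A$ we are again done. Otherwise $S_1\cup X(Z)\cup S_2$ is connected and meets both $A$ and $Y$. Together with the disjoint union of $\UU_1$, $\UU_2$ and $\{Z\}$, it forms a link of price at most $6r_i+|X(Z)|-\val(Z)=0$.
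\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: frames}]
Let $Z$ be a zone of the current stage $i$. We grow a connected set $X$, starting with the anchor of one seed, and \emph{attach} the other seeds one at a time. Throughout, $X$ contains the anchors of the attached seeds and the frames of the zones placed so far in $\UU(Z)$.

Suppose that some seed is not attached. Let $A$ be the union of $X$ with the cores of the attached seeds, and let $Y$ be the union of the cores of the others. The pair $(A,Y)$ is $i$-admissible: the trace of an indebted seed or of a zone retired at this stage lies in a single core, and the trace of any other zone absorbed by $Z$ lies in $X$. Some attached seed is close to an unattached one, and a shortest route between them lies in $Z$. By Lemma~\ref{lem: links}(a), there is an $(A,Y)$-link $(S,\UU)$ of price at most $3r_i$.

Adding at most $2r_i$ vertices, we extend $S$ so that it meets both $X$ and the anchor of an unattached seed. We add $S$ and this anchor to $X$, attach the seed, and place the zones of $\UU$ in $\UU(Z)$, declaring them absorbed at once. Apart from the anchor, $X$ grows by at most $5r_i+\sum_{D\in\UU}\val(D)$.

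Once all seeds are attached, choose $p(Z)\in X$, and let $v\in Z$ be farthest from $p(Z)$ in $G$. Apply Lemma~\ref{lem: links}(a) with $m=r_i$ to $\{v\}$ and the union of $X$ with all the cores. After extension to an anchor, if needed, this joins $v$ to $X$ at price at most $3r_i$. We add this link to $X$, absorb its family as before, and set $X(Z):=X$.

Item (a) holds by construction. Item (b) holds because $X(Z)$ is connected and contains both $p(Z)$ and $v$. The number of links equals the number of seeds, and each has price at most $5r_i$ after extension, which gives (c).
\end{proof}

\subsection{Avoiding the origin -- proof of Proposition~\ref{prop: far}}\label{sec: far}

For a zone $Z$, let $\FF(Z)$ consist of $Z$, the zones absorbed by $Z$, the zones absorbed by those, and so on. Let $\Pi(Z)$ be the set of parcels whose balls are seeds of zones of $\FF(Z)$, and let $w(Z)$ be their total weight. By Proposition~\ref{prop: frames}(a), their centres lie in $X(Z)$. We first show that the frame is small compared with these parcels.

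\begin{clm}\label{clm: size}
$s(Z)\le100\,w(Z)/K$.
\end{clm}
\begin{proof}
Let $\alpha$ and $\beta$ be the sums of the scales of the indebted and of the settled zones of $\FF(Z)$, respectively, and let $\pi$ be the sum of the scales of the parcels of $\Pi(Z)$. By \eqref{eq: heavy}, $\pi\le w(Z)/K$. The moats of an indebted zone $D\in\FF(Z)$ hold exactly $Kr(D)$ jobs, all belonging to parcels of $\Pi(Z)$. Hence $\alpha\le w(Z)/K$. Each settled zone $D$ has a seed, which is an indebted zone of scale $r(D)/8$ or the ball of a parcel of scale $r(D)$. Distinct zones have distinct seeds, so $\beta\le8\alpha+\pi\le9w(Z)/K$.

Now apply Proposition~\ref{prop: frames}(c) recursively over $\FF(Z)$. An absorbed indebted zone $D$ contributes $5\cdot8r(D)$, an absorbed settled zone $D$ contributes $6r(D)$, and a parcel $R$ contributes $1+5r(R)\le6r(R)$. Therefore
\[
|X(Z)|\le40\alpha+6\beta+6\pi\le100\,w(Z)/K .
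\]
Since also $r(Z)\le\max\{\alpha,\beta\}$, the claim follows.
\end{proof}

\textbf{Descent of parcels.} The \emph{children} of a parcel $R$ are the members of the sets $\Pi(D)$, where $D$ ranges over the zones retired into $R$. The zones $Z$ for which $\Pi(Z)$ contains a given parcel form a chain of successive absorptions, and only the last of them can be retired. Hence each parcel has at most one parent, and this parent is created after all the zones of the chain. It follows that the parcels form a forest, whose leaves are the parcels of the hubs, and that no member of $\Pi(Z)$ descends from another. By Claim~\ref{clm: size}, every parcel $R$ of a positive stage satisfies
\begin{equation}\label{eq: decay}
|J(R)|\le w(R)\le\frac{400}{K}\sum_{R'\text{ child of }R}w(R').
\end{equation}
Let $H(R)$ be the set of hubs whose parcels equal $R$ or descend from it, and put $\omega(R):=\sum_{u\in H(R)}|P(u)|$.

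\begin{clm}\label{clm: witness}
For every parcel $R$ there is a connected set $W(R)\supset H(R)\cup\{p(R)\}$ such that
\[
K|W(R)|+800\,w(R)\le801\,\omega(R).
\]
\end{clm}
\begin{proof}
For the parcel of a hub $u$, take $W(R):=\{u\}$ and use $\omega(R)=w(R)\ge K$. For any other parcel, let $W(R)$ be the union of $J(R)$ with the sets $W(R')$ of its children. This set is connected, because $J(R)$ contains the centres of the children. By \eqref{eq: decay}, the inequality $K\ge800$, and induction,
\[
K|W(R)|+800w(R)\le\sum_{R'}K|W(R')|+2Kw(R)\le\sum_{R'}\big(K|W(R')|+800w(R')\big)\le801\,\omega(R).\qedhere
\]\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: far}]
Suppose that $d(o,p(Z))\le2s(Z)$. Let $S$ be the union of a geodesic from $o$ to $p(Z)$, the frame $X(Z)$, and the sets $W(R)$ for $R\in\Pi(Z)$. Then $S$ is connected and contains $o$. By Claims~\ref{clm: size} and~\ref{clm: witness},
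\[
K|S|\le3Ks(Z)+\sum_{R\in\Pi(Z)}K|W(R)|\le\sum_{R\in\Pi(Z)}\big(300w(R)+K|W(R)|\big)\le801\sum_{R\in\Pi(Z)}\omega(R).
\]
The sets $H(R)$ for $R\in\Pi(Z)$ are disjoint subsets of $S$, and the sets $P(u)\subset N[u]$ are disjoint. The last sum is therefore at most $|N[S]|\le\rho|S|$. This gives $K\le801\rho$, contrary to the choice of $K$.
\end{proof}

\section{Lower Bounds}\label{sec: lower}

In this section we construct the graphs of Theorem~\ref{thm: difference}, reduce the theorem to a lower bound on the number of marks that Surfer can force, and then prove this bound.

\subsection{The graphs}

Let $m$ be large, and put $L:=m^3$ and $\epsilon:=1/L$. Given an integer $h$, we define graphs $G_0,\dots,G_m$. Each $G_i$ has a left and a right \emph{terminal}, and we denote their distance by $\ell_i$. The graph $G_0$ is a path of length $\ell_0:=2hL$, whose terminals are its endpoints. For $i\ge1$ we proceed as follows.
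\begin{itemize}
\item A \emph{cell} of level $i$ consists of $2^h$ disjoint copies of $G_{i-1}$ and two complete binary trees of depth $h$. The leaves of the left tree are identified with the left terminals of the copies, and the leaves of the right tree with their right terminals. The two roots are the \emph{ends} of the cell. Their distance is $c_i:=\ell_{i-1}+2h$.
\item A \emph{block} of level $i$ consists of $L$ cells joined end to end.
\item $G_i$ consists of $L$ blocks joined end to end, and its terminals are the two extreme ends. Each of the $L-1$ vertices shared by two blocks is a \emph{star}, to which we attach $Lc_i-1$ new \emph{pendant} vertices.
\end{itemize}
Thus $\ell_i=L^2c_i\le2L^2\ell_{i-1}$. For fixed $m$, the length $\ell_m$ is at most linear in $h$, so we may choose $h\ge m+1$ with $2^h\ge1+2m\ell_m$. We take $G:=G_m$, and let $o$ be its left terminal.

\begin{prop}\label{prop: unconnected}
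$\sn(G,o)\le m+4$.
\end{prop}
\begin{proof}
Every vertex has at most four non-pendant neighbours, and Observer marks those of Surfer's current position. In addition, for each $1\le i\le m$, if Surfer is at a vertex of a block of level $i$ other than its two ends, then Observer marks one unmarked pendant vertex attached to an end of this block, if there is one. There is at most one such block for each $i$, so $m+4$ marks suffice.

We claim that all pendant vertices of a star $b$ are marked by the time Surfer first reaches $b$, and argue by induction on this time. Let $i$ be the level of $b$. Surfer has just crossed a block of level $i$ from its other end, which by induction has no unmarked pendant vertices. During the crossing Surfer occupied at least $Lc_i-1$ interior positions, and each gave Observer a mark for the pendant vertices of $b$.
\end{proof}

\subsection{Surfer's strategy and proof of Theorem~\ref{thm: difference}}

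Fix $k$ with $m+1\le k\le2m$, and suppose that Observer wins the connected game with $k$ marks per round. By our choice of parameters, for every $i\ge1$,
\begin{equation}\label{eq: parameters}
\ell_{i-1}\ge(1-\epsilon)c_i,\qquad k+1\le\epsilon c_i,\qquad k+1\le\ell_{i-1}.
\end{equation}

Surfer walks along a geodesic from $o$ to the right terminal of $G$. The only choices occur in the left trees of cells. The \emph{branch} of a vertex of such a tree is the union of the copies attached to the leaves below it. Surfer always moves to a child whose branch contains the fewest marked vertices. From now on we consider the resulting play against Observer's winning strategy.

\begin{obs}\label{obs: fresh}
When Surfer reaches the left terminal of the copy chosen in a cell, this copy contains at most $k+1$ marked vertices.
\end{obs}
\begin{proof}
Let $\mu_j$ be the number of marked vertices in Surfer's branch on arrival at depth $j$. Then $\mu_0\le1+k\ell_m\le2^h$ and $\mu_{j+1}\le(\mu_j+k)/2$. Hence $\mu_h\le1+k$.
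\end{proof}

Define $\lambda_0:=1$ and, for $1\le i\le m$,
\[
\lambda_i:=\lambda_{i-1}+1+\frac1{k-i+2}-\frac4{m^2}.
\]
Observe that $i\le\lambda_i\le2i+1$.

\begin{prop}\label{prop: load}
Whenever Surfer crosses a copy of $G_i$, this copy contains at least $\lambda_i\ell_i$ marked vertices when Surfer reaches its right terminal.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm: difference}]
Take $k:=m+g$, where $g:=\lfloor\ln m-\ln\ln m-2\rfloor$, and suppose that Observer wins the connected game. At time $\ell_m$ at most $1+k\ell_m$ vertices are marked, so Proposition~\ref{prop: load} gives $\lambda_m\le m+g+1$. On the other hand, since $g+2\le\ln m$,
\[
\lambda_m=m+1+\sum_{j=g+2}^{m+g+1}\frac1j-\frac4m>m+\ln\frac{m}{g+2}\ge m+\ln m-\ln\ln m\ge m+g+2,
\]
a contradiction. Hence $\csn(G,o)\ge m+g+1$, and the theorem follows from Proposition~\ref{prop: unconnected}.
\end{proof}

\subsection{Counting wasted marks -- proof of Proposition~\ref{prop: load}}

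We use induction on $i$. The case $i=0$ is clear, since Surfer visits the entire path. Let $i\ge1$, fix a copy of $G_i$ crossed by Surfer, and write $c:=c_i$ and $\ell:=\ell_{i-1}$. Cells, blocks and stars below are those of level $i$ in this copy.

Call a cell \emph{spoiled} if, when Surfer reaches its left end, one of its copies of $G_{i-1}$ already contains a marked path between its terminals. Such a copy has at least $\ell+1>k+1$ marked vertices. By Observation~\ref{obs: fresh}, it is not the copy that Surfer crosses. Put
\[
q:=\left\lceil\frac{L-k-1}{k-i+2}\right\rceil .
\]
As $k-i+2\ge3$, we have $2q\le L$.

\begin{clm}\label{clm: spoiled}
For every star $b$, either the last $q$ cells of the block to its left are spoiled, or all the cells of the block to its right are spoiled.
\end{clm}
\begin{proof}
Let $t$ be the round in which $b$ is marked, and let $T\ge t$ be the time at which Surfer reaches $b$. Since $M_t$ is connected, it contains a path from $b$ to $o$. This path crosses one of the two blocks at $b$ from end to end, and so crosses a copy of $G_{i-1}$ in each cell of that block. If this is the right block, then all its cells are spoiled.

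Suppose that it is the left block, and let $f$ be the number of its cells whose left end Surfer reaches at time $t$ or later. These are its last $f$ cells, and they are spoiled. It remains to show that $f\ge q$, and we may assume that $f<L$. Then $T-t<(f+1)c$, so there are at most $(f+1)c+1$ rounds from round $t$ to round $T+1$.

All the $Lc-1$ pendant vertices of $b$ are marked during these rounds. Indeed, by connectivity none is marked before round $t$, and Surfer wins if one is still unmarked after round $T+1$. Moreover, by the induction hypothesis and Observation~\ref{obs: fresh}, in each of the $f$ cells at least $(i-1)\ell-k-1$ vertices of the copy crossed by Surfer are marked during these rounds. Hence
\[
k\big((f+1)c+1\big)\ge Lc-1+f\big((i-1)\ell-k-1\big).
\]
Rearranging, and using \eqref{eq: parameters} together with $\epsilon i\le1$, we obtain
\[
f(k-i+2)c\ge f\big(kc-(i-1)\ell+k+1\big)\ge(L-k)c-k-1\ge(L-k-1)c .
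\]
Thus $f\ge q$.
\end{proof}

By Claim~\ref{clm: spoiled}, we may assign to each star either the last $q$ cells of its left block or the first $q$ cells of its right block, all of them spoiled. Since $2q\le L$, no cell is assigned twice. Hence at least $(L-1)q$ cells are spoiled.

When Surfer reaches the right terminal, we can therefore count three disjoint sets of marked vertices: at least $\lambda_{i-1}\ell$ in each of the $L^2$ copies of $G_{i-1}$ that Surfer crossed, all the pendant vertices of the stars, and at least $\ell$ in an uncrossed copy in each spoiled cell. Dividing by $\ell_i=L^2c$ and using \eqref{eq: parameters}, we get
\begin{align*}
\frac{L^2\lambda_{i-1}\ell+(L-1)(Lc-1)+(L-1)q\ell}{L^2c}
&\ge(1-\epsilon)\lambda_{i-1}+(1-\epsilon)^2+(1-\epsilon)^2\,\frac{1-(k+1)\epsilon}{k-i+2}\\
&\ge\lambda_{i-1}+1+\frac1{k-i+2}-\epsilon\Big(\lambda_{i-1}+2+\frac{k+3}3\Big).
\end{align*}
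Since $\lambda_{i-1}\le2m-1$ and $k\le2m$, the subtracted term is at most $4m\epsilon=4/m^2$. The right-hand side is thus at least $\lambda_i$, as required.\qed

\section{Table of Notations}

\begin{center}
\begin{tabular}{|p{3.1cm}|p{10.3cm}|p{1cm}|}
\hline
\textbf{Notation} & \textbf{Description} & Loc.\\
\hline
\multicolumn{3}{|c|}{\textbf{Section~\ref{sec: intro}}}\\
\hline
$x_t$, $M_t$ & Surfer's position and the marked set after round $t$. & \S\ref{sec: intro}\\
$\sn$, $\csn$ & Surveillance number and connected surveillance number. & \S\ref{sec: intro}\\
$\rho$ & \textbf{Expansion ratio.} Maximum of $|N[S]|/|S|$ over connected $S\ni o$. & \S\ref{sec: intro}\\
\hline
\multicolumn{3}{|c|}{\textbf{Section~\ref{sec: upper}}}\\
\hline
$K$, $r_i$ & Capacity of a moat, and the scale of stage $i$. & \S\ref{sec: upper}\\
$P(u)$ & Vertices allotted to the hub $u$. & \S\ref{sec: construction}\\
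$J(R)$, $p(R)$, $w(R)$ & Set, centre and weight of a \textbf{parcel}. & \S\ref{sec: construction}\\
$X(Z)$, $p(Z)$, $s(Z)$ & Frame, base point and size of a \textbf{zone}. & \S\ref{sec: construction}\\
$\PP_i$, $d_i$ & Partition at stage $i$, and the distance between its parts. & \S\ref{sec: construction}\\
$Q_j$ & \textbf{Moats} of a zone. & \S\ref{sec: construction}\\
$\val(D)$ & Value of a zone, $|X(D)|+6r(D)$. & \S\ref{sec: construction}\\
$\FF(Z)$, $\Pi(Z)$, $w(Z)$ & Zones and parcels which account for $Z$, and the weight of the parcels. & \S\ref{sec: far}\\
$\omega(R)$ & Number of vertices allotted to the hubs below $R$. & \S\ref{sec: far}\\
\hline
\multicolumn{3}{|c|}{\textbf{Section~\ref{sec: lower}}}\\
\hline
$\ell_i$, $c_i$ & Lengths of $G_i$ and of a cell of level $i$. & \S\ref{sec: lower}\\
$\lambda_i$ & Marks forced per step in a copy of $G_i$. & \S\ref{sec: lower}\\
\hline
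\end{tabular}
\end{center}

\end{document}
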